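\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lE}[2]{E_{#1}^{(#2)}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Weyl}{\mathsf{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
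\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Crystal invariant theory: the first fundamental theorem for double invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geometric crystal operators and geometric $R$-matrices act birationally on the rows, and also on the columns, of an $m \times n$ matrix. Brubaker, Frieden, Pylyavskyy, and Scrimshaw found the rational and polynomial invariants of the crystal operators acting on one side. We find the rational and polynomial invariants of every combination of a row action with a column action. In particular, we prove their conjecture on shape invariants and their conjectures on the three remaining invariant fields. The polynomials fixed by both families of $R$-matrices form a polynomial ring exactly when $\gcd(m,n)=1$ or $m=n=2$. In the coprime case, the degrees of the generators are the hook lengths of the $m \times n$ rectangle.

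The proofs rest on a restriction theorem of Chevalley type, which also describes the invariants of the birational Weyl group action on a unipotent crystal for any reductive group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A first fundamental theorem, in the sense of classical invariant theory, is an explicit list of generators for a ring of invariants. Brubaker, Frieden, Pylyavskyy, and Scrimshaw~\cite{I} proved such a theorem for a birational action, namely that of Berenstein and Kazhdan's geometric crystal operators on the rows of an $m \times n$ matrix.

The same matrix carries a commuting family of operators on its columns, and each family gives rise to an action of a symmetric group by geometric $R$-matrices. One can therefore impose either kind of invariance on the rows, and either kind on the columns. This gives four fields and four rings of ``double'' invariants. One of the fields was computed in~\cite{I}. Generators were conjectured for the other three fields in~\cite{II}, and for the smallest of the rings in~\cite{I}. In this paper we determine all four fields and all four rings, for all $m$ and $n$.

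\subsection{Main results}
\label{sec:main}

Let $\xx = (x_i^j)$ be an $m \times n$ matrix of indeterminates, with rows $\xx_1, \ldots, \xx_m$. We write $e_i$ and $R_i$ for the geometric crystal operators and $R$-matrices acting on adjacent rows, and $\ov{e}_j$ and $\ov{R}_j$ for those acting on adjacent columns (see \S\ref{sec:basic}). The subfield of $\CC(\xx)$ fixed by the $R_i$ and the $\ov{e}_j$ is denoted $\Inv_{R\ov{e}}$, and we put $\Pol_{R\ov{e}} = \Inv_{R\ov{e}} \cap \CC[\xx]$. Other subscripts have the analogous meaning. Throughout,
\[
p = \min(m,n), \qquad g = \gcd(m,n), \qquad m = dn + r \quad \text{with } 0 \leq r < n.
\]

Let $W(\xx_i)$ be the lower bidiagonal $n \times n$ matrix with diagonal $\xx_i$ and subdiagonal $(1, \ldots, 1)$, and let $E_{1n}$ be the matrix unit in the top right corner. Define
\[
M(t) = \bigl(W(\xx_1) + tE_{1n}\bigr) \cdots \bigl(W(\xx_m) + tE_{1n}\bigr) = M_0 + M_1 t + \cdots + M_{d+1}t^{d+1}.
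\]
We call $m - kn + b - a$ the \defn{degree} of the position $(k,a,b)$. The entry $(M_k)_{ab}$ is the loop elementary symmetric function $\lE{h}{a}$, where $h$ is this degree; it is $1$ if $h = 0$, and $0$ if $h<0$ or $h>m$. The main theorem of~\cite{I} states that the non-constant entries of $M_0$ freely generate both $\Inv_e$ and $\Pol_e$.

The \defn{shape invariants} are the corner minors $S_k = \Delta_{[k,n],[1,n-k+1]}(M_0)$ for $k \in [p]$. For each position $(k,a,b)$ of positive degree with $k \geq 1$, there is a \defn{$Q$-invariant}
\begin{equation}
\label{eq:Q}
Q_{k,a,b} = \det \begin{pmatrix}
(M_0)_{[n-b+2,n],[1,b]} & 0 \\
(M_k)_{[a,n],[1,b]} & (M_0)_{[a,n],[1,n-a]}
\end{pmatrix}.
\end{equation}
This is the Jacobi--Trudi form of the loop skew Schur function that~\cite{II} attaches to $(M_k)_{ab}$. The \defn{barred $P$-invariants} are the $Q$-invariants of the transpose $\xx^t$. Our first theorem proves the conjectures of~\cite{II} on these polynomials.

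\begin{thm}
\label{thm:fields}
The following are algebraically independent generating sets.
\begin{enumerate}
\item For $\Inv_{R\ov{e}}$, the shape invariants and $Q$-invariants. For $\Inv_{\ov{R}e}$, the shape invariants and barred $P$-invariants.
\item For $\Inv_{R\ov{R}}$, the shape invariants, $Q$-invariants, and barred $P$-invariants.
\end{enumerate}
\end{thm}

The rings require a larger family of determinants. Given a list of $n \times n$ matrices, choose integers $i_1, \ldots, i_s$ and $j_1, \ldots, j_{s'}$ in $[n]$ with $\sum i_\alpha = \sum j_\beta$. For each pair $(\alpha,\beta)$, choose a $\CC$-linear combination $A^{\alpha\beta}$ of the matrices in the list, and keep its last $i_\alpha$ rows and first $j_\beta$ columns. We call the determinant of the resulting block matrix,
\begin{equation}
\label{eq:flag det}
\det \Bigl( A^{\alpha\beta}_{[n-i_\alpha+1,n],[1,j_\beta]} \Bigr)_{\alpha \in [s],\, \beta \in [s']},
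\end{equation}
a \defn{flag determinant} of the list. The constant $1$, the $S_k$, and the $Q_{k,a,b}$ are examples. Finally, for $i \in [g-1]$, let $\ell_i$ be the sum of the variables $x_a^b$ with $a+b-1 \equiv i \pmod g$.

\begin{thm}[First fundamental theorem]
\label{thm:rings}
\
\begin{enumerate}
\item $\Pol_{e\ov{e}} = \CC[S_1, \ldots, S_p]$.
\item $\Pol_{R\ov{e}}$ is spanned by the flag determinants of $M_0, \ldots, M_{d+1}$.
\item $\Pol_{R\ov{R}}$ is generated by $\ell_1, \ldots, \ell_{g-1}$ and the flag determinants of $\Id, M_0, \ldots, M_{d+1}$.
\end{enumerate}
\end{thm}

Part (1) is~\cite[Conj.~6.11]{I}, and $\Pol_{\ov{R}e}$ is obtained from part (2) by transposing. We also identify the two larger rings. Let $U_k \subset \GL_k$ be the group of upper uni-triangular matrices.

\begin{thm}
\label{thm:structure}
The rings $\Pol_{R\ov{e}}$ and $\Pol_{R\ov{R}}$ are finitely generated unique factorization domains.
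\begin{enumerate}
\item There is an isomorphism
\[
\Pol_{R\ov{e}} \cong \CC\bigl[\Mat_n^d \times \Mat_r\bigr]^{U_r \times U_{n-r}},
\]
where $(u,u')$ conjugates $\Mat_n$ by $\diag(u,u')$ and $\Mat_r$ by $u$. This is a polynomial ring if and only if $m \leq 2$, or $n = 1$, or $n=2$ and $m$ is odd.
\item There is an isomorphism
\[
\Pol_{R\ov{R}} \cong \CC\bigl[U_g \times \Mat_g^{mn/g^2}\bigr]^{U_g},
\]
where $U_g$ acts by simultaneous conjugation. This is a polynomial ring if and only if $g = 1$ or $m=n=2$.
\item If $g = 1$, then $\Pol_{R\ov{R}}$ is freely generated by homogeneous polynomials of degrees $i+j-1$, for $(i,j) \in [m] \times [n]$.
\end{enumerate}
\end{thm}

When $n=1$, part (3) is the fundamental theorem of symmetric polynomials. In general the generators are produced by Gaussian elimination. For $m=3$ and $n=2$ they are
\begin{equation}
\label{eq:example}
\begin{gathered}
\lE{1}{1} + \lE{1}{2}, \qquad \lE{2}{2}, \qquad \lE{2}{1} - \lE{1}{1}\lE{1}{2}, \\
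\lE{3}{1} - \lE{1}{1}\lE{2}{2}, \qquad \lE{3}{2} + \lE{1}{1}\lE{2}{2}, \qquad \lE{1}{1}\bigl(\lE{3}{1} - \lE{3}{2} - \lE{1}{1}\lE{2}{2}\bigr).
\end{gathered}
\end{equation}

\subsection{Arbitrary reductive groups}

Problem~1.3 of~\cite{I} asks for the invariants of the crystal operators, and of the Weyl group, on a product of geometric crystals for a reductive group $G$. Our method gives an answer for every geometric crystal induced from a unipotent crystal, and so for products of these. Let $U \subset G$ be a maximal unipotent subgroup, and let $\Weyl$ be the Weyl group. If $X$ is a unipotent crystal, then $X \times U$ has commuting left and right rational actions of $U$. We write $\Ad U$ for the action $y \mapsto uyu^{-1}$, and $\CC(X)^e$ for the field fixed by the crystal operators.

\begin{thm}
\label{thm:general}
Restriction to $X \times \{1\}$ gives isomorphisms
\[
\CC(X \times U)^{U \times U} \cong \CC(X)^e, \qquad\qquad \CC(X \times U)^{\Ad U} \cong \CC(X)^{\Weyl}.
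\]
Both $\CC(X)$ and $\CC(X)^{\Weyl}$ are purely transcendental over $\CC(X)^e$. In particular, $\CC(X)^{\Weyl} \cong \CC(X)$.
\end{thm}

The first isomorphism is close to the definition of the crystal operators. The second holds because the birational Weyl group is the Galois group of the map $(u,x) \mapsto uxu^{-1}$. For $m \times n$ matrices, we show that the corresponding isomorphisms also match polynomials with polynomials. This replaces the birational actions by regular actions on an affine space.

\subsection{Earlier work}

We build on the results of~\cite{I} and of Lam and Pylyavskyy~\cite{LP11,LP12,LP13} that are collected in Theorem~\ref{thm:known}. The idea of computing the $\ov{e}_j$ by row and column operations on $M(t)$ is from~\cite{LP11}. The algebraic independence in Theorem~\ref{thm:fields} was proved in~\cite{II}. That paper also expresses a large class of invariants, the pseudo-energies, in terms of shape invariants and $Q$-invariants, by a determinantal formula closely related to the reduction in \S\ref{sec:fields}. What is new in Theorem~\ref{thm:fields} is that there are no further invariants.

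Varieties with a $U \times U$-action and an equivariant map to $G$ are the unipotent bicrystals of Berenstein and Kazhdan~\cite{BK07}. In~\cite{BK00} they observed that the Weyl group action on Grothendieck's simultaneous resolution comes from a geometric crystal, and our Galois cover is a pullback of an open part of that resolution. For $G = \SL_n$, the last sentence of Theorem~\ref{thm:general} can also be deduced from their trivialization theorem.

Flag determinants are instances of the determinantal semi-invariants of quivers of~\cite{DW,DZ,SV}. The normal form in \S\ref{sec:normal form} is modeled on those of Kostant~\cite{Ko78} and Drinfeld--Sokolov~\cite{DS}. When $g>1$, we use a theorem of Broer~\cite{Broer} to prove Theorem~\ref{thm:rings}(3).

\subsection{Future work}

We do not give minimal generating sets, or a second fundamental theorem, for the rings that are not polynomial. By Theorem~\ref{thm:structure}(1) with $r=0$, this would include the corresponding classical problem for covariants of $d$ matrices under conjugation. We also do not treat geometric crystals that are not induced from unipotent crystals.

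\subsection{Outline of paper}

In \S\ref{sec:background} we recall the definitions and the results that we need. In \S\ref{sec:restriction} we prove Theorem~\ref{thm:general} and its polynomial refinement. Theorems~\ref{thm:fields} and~\ref{thm:rings}(1) follow in \S\ref{sec:fields}. We treat $\Pol_{R\ov{e}}$ in \S\ref{sec:Re} and $\Pol_{R\ov{R}}$ in \S\ref{sec:RR}, and we complete the proof of Theorem~\ref{thm:structure} in \S\ref{sec:polynomiality}.

\subsection*{Notation}
We set $[a,b] = \{a, a+1, \ldots, b\}$ and $[b] = [1,b]$. The submatrix of $A$ with rows $I$ and columns $J$ is $A_{I,J}$, and its determinant is $\Delta_{I,J}(A)$. All varieties are complex. Groups act on functions by $(w \cdot f)(y) = f(w^{-1}y)$.

\section{Background on unipotent crystals and loop symmetric functions}
\label{sec:background}

\subsection{Unipotent crystals}

We follow~\cite{BK00}, with the conventions of~\cite[\S 2]{I}. Let $G$ be a connected reductive group with a pinning. Thus we have a maximal torus $T$, a Borel subgroup $B^- \supset T$, the unipotent radical $U$ of the opposite Borel subgroup, simple roots $\alpha_i$, and simple root subgroups $u_i \colon \CC \to U$. The group $U$ acts rationally on $B^-$, with $u.b = b'$ when $ub \in b'U$.

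A \defn{unipotent crystal} is an irreducible variety $X$ with a rational $U$-action and an equivariant rational map $\iota \colon X \to B^-$. Write $\iota(x) = u^-\gamma(x)$ with $u^-$ unipotent and $\gamma(x) \in T$, and let $1/\vp_i(x)$ be the coordinate of $u^-$ along the root $-\alpha_i$. As in~\cite{I}, we require that none of these coordinates is identically zero. Put $\ve_i = \vp_i/\alpha_i(\gamma)$. The crystal operators and simple reflections are
\[
e_i^c(x) = u_i\bigl((c-1)\vp_i(x)\bigr).x, \qquad\qquad s_i(x) = e_i^{\ve_i(x)/\vp_i(x)}(x).
\]
The operator $e_i^c$ multiplies $\gamma, \vp_i, \ve_i$ by $\alpha_i^\vee(c), c, c^{-1}$ respectively, and
\begin{equation}
\label{eq:iota}
\iota(e_i^c(x)) = u_i\bigl((c-1)\vp_i(x)\bigr) \, \iota(x) \, u_i\bigl((c^{-1}-1)\ve_i(x)\bigr).
\end{equation}
The $s_i$ generate a birational action of $\Weyl$, for which $\gamma$ is equivariant. The product of two unipotent crystals has the map $(x,x') \mapsto \iota(x)\iota'(x')$ and the action
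\begin{equation}
\label{eq:product}
u.(x,x') = (u.x, u'.x'), \qquad \text{where } \, u\,\iota(x) = \iota(u.x)\,u'.
\end{equation}

\subsection{The actions on matrices}
\label{sec:basic}

Except in \S\ref{sec:rational}, we now take $G = \GL_n$ and $U = U_n$. The map $W$ makes $(\CC^*)^n$ a unipotent crystal, and the rows of $\xx$ form a point in the product of $m$ copies of it. The crystal operators and reflections of this product are $\ov{e}_j^{\,c}$ and $\ov{R}_j$. The same construction applied to $\xx^t$ defines $e_i^c$ and $R_i$. By~\cite[Prop.~6.1]{I}, these reflections are the geometric $R$-matrices. Note that $\Inv_e \subset \Inv_R$ and $\Inv_{\ov{e}} \subset \Inv_{\ov{R}}$.

\begin{thm}
\label{thm:known}
\
\begin{enumerate}
\item \textup{(\cite{LP13}, \cite[Cor.~4.11, \S 5]{I})} The operators on rows commute with the operators on columns. The subfields $\Inv_e$ and $\Inv_{\ov{e}}$ together generate $\CC(\xx)$.
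\item \textup{(\cite[Cor.~5.4, Rem.~5.5]{I})} We have $\Inv_{e\ov{e}} = \CC(S_1, \ldots, S_p)$ and $S_k(\xx) = S_k(\xx^t)$.
\item \textup{(\cite[Thm.~4.1]{LP11}, \cite[Thms.~6.5, 6.6]{I})} The $mn$ non-constant entries of $M_0, \ldots, M_{d+1}$ are algebraically independent. They generate the field $\Inv_R$ and the ring $\Pol_R$.
\end{enumerate}
\end{thm}

The statement about $\Pol_R$ is the fundamental theorem of loop symmetric functions, proved in the appendix to~\cite{I} written with Lam. The $M_k$ are the blocks of the periodic matrix used there.

\begin{lemma}[cf.~\cite{LP11}]
\label{lem:equivariance}
The operator $\ov{e}_j^{\,c}$ sends $M(t)$ to $u_j((c-1)\vp_j) \, M(t) \, u_j((c^{-1}-1)\ve_j)$, where $\vp_j$ and $\ve_j$ are computed from $M_0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:product}, there are $v_0, \ldots, v_m \in U$ with $v_0 = u_j((c-1)\vp_j)$ such that $\ov{e}_j^{\,c}$ sends $W(\xx_i)$ to $v_{i-1}W(\xx_i)v_i^{-1}$. Since $v_{i-1}E_{1n}v_i^{-1} = E_{1n}$, it sends $M(t)$ to $v_0M(t)v_m^{-1}$. Setting $t=0$ and comparing with~\eqref{eq:iota} determines $v_m$.
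\end{proof}

\section{The restriction theorem}
\label{sec:restriction}

\subsection{Rational invariants}
\label{sec:rational}

Let $G$ be connected reductive. Let $Y$ be an irreducible variety with commuting regular left and right actions of $U$, and let $\rho \colon Y \to G$ be an equivariant morphism whose image meets $B^-U$. Put $X = \rho^{-1}(B^-)$. The map $(x,v) \mapsto xv$ identifies $X \times U$ with the dense open set $\rho^{-1}(B^-U)$. So $X$ is irreducible and has a rational $U$-action, with $u.x = x'$ when $ux \in x'U$. We assume that $(X,\rho|_X)$ is a unipotent crystal, that is, no $1/\vp_i$ vanishes identically. By~\eqref{eq:iota},
\begin{equation}
\label{eq:two sided}
e_i^c(x) = u_i\bigl((c-1)\vp_i\bigr) \, x \, u_i\bigl((c^{-1}-1)\ve_i\bigr), \qquad s_i(x) = u_i(\ve_i - \vp_i) \, x \, u_i(\ve_i - \vp_i)^{-1}.
\end{equation}
Define $\mu \colon U \times X \to Y$ by $\mu(u,x) = uxu^{-1}$.

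\begin{prop}
\label{prop:restriction}
The map $\mu$ is dominant. Restriction to $X$ gives isomorphisms $\CC(Y)^{U \times U} \to \CC(X)^e$ and $\CC(Y)^{\Ad U} \to \CC(X)^{\Weyl}$.
\end{prop}

\begin{proof}
Each $f \in \CC(X)$ extends uniquely to a right-invariant function $F \in \CC(Y)$, and $f(e_i^c(x)) = F(u_i(a)x)$ for $a = (c-1)\vp_i(x)$. The substitution $(c,x) \mapsto (a,x)$ is birational. Hence $f$ is fixed by $e_i$ if and only if $F$ is left-invariant under $u_i(\CC)$. These subgroups generate $U$, which proves the first isomorphism.

The closure of $\gamma(X)$ is stable under multiplication by each $\alpha_i^\vee(c)$, so $\gamma$ induces a dominant map $X \to T/Z(G)$. For general $x$, the element $\rho(x)$ is therefore regular semisimple, and lies in exactly $|\Weyl|$ Borel subgroups. If $\mu(u,x) = y$, then the Borel subgroup $uB^-u^{-1}$ contains $\rho(y)$. This subgroup determines $u$, and hence $x$. So the fiber of $\mu$ through a general point has at most $|\Weyl|$ elements. As $\dim (U \times X) = \dim Y$, the map $\mu$ is dominant of degree at most $|\Weyl|$.

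By~\eqref{eq:two sided}, the birational involutions
\[
\sigma_i(u,x) = \bigl(u \, u_i(\vp_i(x) - \ve_i(x)), \; s_i(x)\bigr)
\]
satisfy $\mu \sigma_i = \mu$. The group they generate maps onto $\Weyl$, since $\Weyl$ acts faithfully on $T/Z(G)$. By Galois theory, its fixed field is exactly $\mu^*\CC(Y)$.

Now let $f \in \CC(X)^{\Weyl}$. The function $(u,x) \mapsto f(x)$ is fixed by the $\sigma_i$, so $f(x) = F(uxu^{-1})$ for a unique $F \in \CC(Y)$. This $F$ is $\Ad U$-invariant because $\mu$ is dominant. Conversely, let $F \in \CC(Y)^{\Ad U}$. Its domain is open and $\Ad U$-stable, so it meets $X$, and $\mu^*F(u,x) = F(x)$. Thus $F|_X$ determines $F$ and is fixed by the $s_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $(X,\iota)$ be any unipotent crystal. The two actions on $X \times U$ are given by $u(x,v)w = (u.x,u'vw)$, with $u'$ as in~\eqref{eq:product}. The rational map $\rho(x,v) = \iota(x)v$ is equivariant. By Weil's regularization theorem~\cite[Thm.~1]{Ro}, $X \times U$ has a birational model $Y$ on which $U \times U$ acts regularly. The domain of $\rho$ in $Y$ is stable, so we may assume that $\rho$ is a morphism. Then $\rho^{-1}(B^-)$ is birationally identified with $X \times \{1\}$ as a unipotent crystal, and Proposition~\ref{prop:restriction} gives the two isomorphisms.

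When a connected solvable group acts rationally on an irreducible variety, the function field is purely transcendental over the invariant field (\cite{Ro}; see~\cite[Thm.~3]{Popov}). Let $H$ be a closed subgroup of $U \times U$. Since $U \times U$ is nilpotent, taking successive normalizers gives a chain $H = H_0 \lhd H_1 \lhd \cdots \lhd H_s = U \times U$. The unipotent group $H_{k+1}/H_k$ acts rationally on a model of $\CC(Y)^{H_k}$. Applying the quoted result at each step, we see that $\CC(Y)^H$ is purely transcendental over $\CC(Y)^{U \times U}$. Taking $H = 1 \times U$ gives $\CC(X)$, and taking $H$ to be the diagonal gives $\CC(X)^{\Weyl}$. The transcendence degrees agree because $\Weyl$ is finite.
\end{proof}

\subsection{Polynomial invariants}

Return to $G = \GL_n$. Let $\mc{M}$ be the vector space of $n \times n$ matrix polynomials $A = A_0 + A_1t + \cdots + A_{d+1}t^{d+1}$, and define affine subspaces
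\begin{align*}
\mc{Y} &= \{A \in \mc{M} \mid \text{entries of degree $0$ are $1$, and entries of negative degree are $0$}\}, \\
\mc{B} &= \{A \in \mc{Y} \mid A_0 \text{ is lower triangular}\}.
\end{align*}
Multiplying by an element of $U$ on either side adds to each entry a combination of entries of smaller degree. Hence $\mc{Y}$ is stable under $U \times U$. By Theorem~\ref{thm:known}(3), evaluation at $M(t)$ identifies $\CC(\mc{B})$ with $\Inv_R$, and $\CC[\mc{B}]$ with $\Pol_R$.

A unipotent group is connected and has no non-trivial characters. So when it acts on an affine space, every factor of a nonzero invariant polynomial is invariant. So are the numerator and denominator of an invariant rational function in lowest terms.

\begin{thm}
\label{thm:transfer}
The map $F \mapsto F(M(t))$ gives isomorphisms
\begin{align*}
\CC(\mc{Y})^{U \times U} &\cong \Inv_{R\ov{e}}, & \CC(\mc{Y})^{\Ad U} &\cong \Inv_{R\ov{R}}, \\
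\CC[\mc{Y}]^{U \times U} &\cong \Pol_{R\ov{e}}, & \CC[\mc{Y}]^{\Ad U} &\cong \Pol_{R\ov{R}}.
\end{align*}
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:restriction} to $Y = \{A \in \mc{Y} \mid \det A_0 \neq 0\}$ and $\rho(A) = A_0$. Then $X$ is dense and open in $\mc{B}$. By Lemma~\ref{lem:equivariance}, the maps~\eqref{eq:two sided} correspond to $\ov{e}_j^{\,c}$ and $\ov{R}_j$. This proves the first line. For the second, it suffices to show that $F \in \CC(\mc{Y})^{\Ad U}$ is a polynomial whenever $F|_{\mc{B}}$ is.

Consider $\mu \colon U \times \mc{B} \to \mc{Y}$, a dominant map between affine spaces of equal dimension. Call $A$ \defn{regular} if every eigenspace of $A_0$ is a line. This is an open condition. If $A$ is regular, then $A_0$ stabilizes finitely many flags, so $\mu^{-1}(A)$ is finite. The non-regular points of $\mc{B}$ lie in the union of the hyperplanes $(A_0)_{aa} = (A_0)_{bb}$, for $a \neq b$. Each of these hyperplanes contains a regular point: take $A_0$ with diagonal $(0, \ldots, 0)$ and subdiagonal $(1, \ldots, 1)$. Hence $\mu$ has finite fibers away from a closed subset of $U \times \mc{B}$ of codimension at least $2$.

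Write $F = F_1/F_2$ in lowest terms, and suppose that $\phi$ is an irreducible factor of $F_2$. Since $\mu$ is dominant, $\mu^*\phi$ is non-constant, so it vanishes on an irreducible hypersurface $D$. By the previous paragraph, $\mu(D)$ has codimension $1$, and so it is dense in $\{\phi = 0\}$. But $\mu^*F$ is a polynomial by hypothesis, so $\mu^*F_1 = \mu^*F \cdot \mu^*F_2$ vanishes on $D$. Thus $\phi$ divides $F_1$, a contradiction.
\end{proof}

\section{Invariant fields and shape invariants}
\label{sec:fields}

Multiplication by $U$ on the left acts on the last $i$ rows of a matrix through a uni-triangular $i \times i$ matrix. The same holds for multiplication on the right and the first $j$ columns. So every flag determinant of $A_0, \ldots, A_{d+1}$ is $U \times U$-invariant. In particular, the formulas for $S_k$ and $Q_{k,a,b}$ define elements of $\CC[\mc{Y}]^{U \times U}$, which we denote by the same symbols. We set $S_{n+1} = 1$.

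For $C \in \Mat_p$, put
\[
J(C) = \begin{pmatrix} 0 & C \\ \Id_{n-p} & 0 \end{pmatrix} \in \Mat_n.
\]
Every such matrix occurs as $A_0$ for some $A \in \mc{Y}$, and then $S_k(A) = \pm\Delta_{[k,p],[1,p-k+1]}(C)$.

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
(1) Let $\mc{Y}' \subset \mc{Y}$ be the affine subspace on which $A_0 = J(C)$ with $C$ anti-diagonal. For any $A \in \mc{Y}$, the bottom left $(n-p) \times (n-p)$ block of $A_0$ is upper uni-triangular. Using this block as a pivot, we can bring $A_0$ to the form $J(C)$ by the action of $U \times U$. If $S_1 \cdots S_p \neq 0$, the Bruhat decomposition then makes $C$ anti-diagonal. So $U\mc{Y}'U$ is dense, and restriction embeds $\CC(\mc{Y})^{U \times U}$ in $\CC(\mc{Y}')$.

The coordinates on $\mc{Y}'$ are the $z_k = C_{k,p+1-k}$, together with the entries $(A_k)_{ab}$ of positive degree with $k \geq 1$. On $\mc{Y}'$ we have $S_k = \pm z_k \cdots z_p$. Consider one of the positions $(k,a,b)$. If $m<n$, then $k = 1$, $a < m$, and $b > n-m+1$. So in all cases, row $a$ and column $b$ of $A_0$ vanish off the anti-diagonal, and $a+1$ and $n-b+2$ lie in $[p] \cup \{n+1\}$. It follows that in~\eqref{eq:Q}, the last column of the top left block and the first row of the bottom right block are zero. The matrix is then block triangular with three diagonal blocks, and
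\[
Q_{k,a,b} = S_{n-b+2} \cdot (A_k)_{ab} \cdot S_{a+1} \qquad \text{on } \mc{Y}'.
\]
Thus the restrictions of the $S_k$ and $Q_{k,a,b}$ freely generate $\CC(\mc{Y}')$. Therefore the $S_k$ and $Q_{k,a,b}$ freely generate $\CC(\mc{Y})^{U \times U} \cong \Inv_{R\ov{e}}$. Transposing gives the statement for $\Inv_{\ov{R}e}$.

(2) Let $K \subset \Inv_{R\ov{R}}$ be the compositum of $\Inv_{R\ov{e}}$ and $\Inv_{\ov{R}e}$. By Theorem~\ref{thm:known}(1), the $R_i$ preserve $\Inv_{\ov{e}}$, so $[\Inv_{\ov{e}} : \Inv_{R\ov{e}}] \leq m!$. Likewise $[\Inv_e : \Inv_{\ov{R}e}] \leq n!$. Since $\Inv_e$ and $\Inv_{\ov{e}}$ generate $\CC(\xx)$, we get $[\CC(\xx) : K] \leq m!\,n!$.

On the other hand, $R_i$ exchanges the products of the entries in rows $i$ and $i+1$, and it fixes the other row products and all column products. The analogous statement holds for $\ov{R}_j$. So the $R_i$ and $\ov{R}_j$ generate at least $m!\,n!$ automorphisms, which forces $K = \Inv_{R\ov{R}}$. The number of generators we have listed is
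\[
p + \Bigl(mn - \sum_{k=1}^p (n-k+1)\Bigr) + \Bigl(mn - \sum_{k=1}^p (m-k+1)\Bigr) = mn,
\]
so they are algebraically independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}(1)]
Let $f \in \Pol_{e\ov{e}}$. By Theorem~\ref{thm:known}(2), $f = \Phi_1(S)/\Phi_2(S)$ for polynomials $\Phi_1, \Phi_2$ in $p$ variables. Since $f \in \Pol_{R\ov{e}}$, Theorem~\ref{thm:transfer} gives a polynomial $F$ such that $\Phi_1(S) = F\,\Phi_2(S)$ on $\mc{Y}$. Let $C \in \Mat_p$ have first column $(y_1, \ldots, y_p)$, entries $C_{i,p+2-i} = 1$ for $i \in [2,p]$, and zeros elsewhere. Substitute $A_0 = J(C)$, and set the free entries of the other $A_k$ to zero. Then $S_k$ becomes $\pm y_k$, and $F$ becomes a polynomial in the $y_k$. So $\Phi_2$ divides $\Phi_1$.
\end{proof}

\section{Invariants of \texorpdfstring{$R$}{R}-matrices and crystal operators}
\label{sec:Re}

\subsection{Flag determinants}

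The next lemma is a special case of the description of semi-invariants of quivers in~\cite{DW,DZ,SV}. We include a direct proof.

\begin{lemma}
\label{lem:flag}
The ring $\CC[\mc{M}]^{U \times U}$ is spanned by the flag determinants of $A_0, \ldots, A_{d+1}$.
\end{lemma}

\begin{proof}
By polarization, it suffices to treat multilinear invariants of $D$ matrices $A_1, \ldots, A_D$. Let $V = \CC^n$, with standard basis $\epsilon_1, \ldots, \epsilon_n$. The pairing $\langle \xi, (A_1 \otimes \cdots \otimes A_D)\eta \rangle$ identifies these invariants with $((V^*)^{\otimes D})^U \otimes (V^{\otimes D})^U$.

By Schur--Weyl duality, the highest weight vectors of a given weight in $V^{\otimes D}$ form an irreducible module for the symmetric group. Hence $(V^{\otimes D})^U$ is spanned by the following tensors $\eta$: split $[D]$ into sets $J_\beta$ of sizes $j_\beta \leq n$, and place $\epsilon_1 \wedge \cdots \wedge \epsilon_{j_\beta}$ in the slots $J_\beta$. Likewise, $((V^*)^{\otimes D})^U$ is spanned by the tensors $\xi$ that have $\epsilon^*_{n-i_\alpha+1} \wedge \cdots \wedge \epsilon^*_n$ in the slots $I_\alpha$, for a splitting of $[D]$ into sets $I_\alpha$ of sizes $i_\alpha$.

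Given such $\xi$ and $\eta$, take $A^{\alpha\beta} = \sum_{s \in I_\alpha \cap J_\beta} t_sA_s$ in~\eqref{eq:flag det}. The block matrix has the form $\sum_s t_sB_s$, where $B_s$ is supported in a single block. The coefficient of $t_1 \cdots t_D$ in its determinant is
\[
\sum_{\sigma,\tau} \sgn(\sigma\tau) \prod_{s=1}^D (B_s)_{\sigma(s),\tau(s)},
\]
summed over permutations $\sigma,\tau$ of $[D]$. A term vanishes unless $\sigma$ takes each $I_\alpha$ to the $\alpha$th block of rows and $\tau$ takes each $J_\beta$ to the $\beta$th block of columns. So the sum is a nonzero multiple of $\langle \xi, (A_1 \otimes \cdots \otimes A_D)\eta \rangle$. Finally, each coefficient of a polynomial in the $t_s$ is a linear combination of its values.
\end{proof}

\subsection{Extending invariants}

Since $U$ is not reductive, invariants on a stable subvariety of $\mc{M}$ need not extend to invariants on $\mc{M}$. We will use the following criterion twice.

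Let $(\bG,\bU)$ be either $(\GL_n \times \GL_n, U \times U)$, acting on $\mc{M}$ by $A \mapsto wA(w')^{-1}$, or $(\GL_n,U)$, acting by conjugation. Let $\Theta(A)$ be the coefficient of $t^m$ in $\det A$. It is a semi-invariant of $\bG$, and we put $\mc{M}^\circ = \{A \in \mc{M} \mid \Theta(A) \neq 0\}$. Let $L \subset \bG$ be a connected reductive subgroup whose diagonal elements form a maximal torus and whose upper triangular elements form a Borel subgroup. Put $U_L = L \cap \bU$.

\begin{lemma}
\label{lem:extension}
Let $\Sigma \subset \mc{M}^\circ$ be an $L$-stable closed subvariety. Assume that
\begin{enumerate}
\item[(a)] the action map $\bG \times^L \Sigma \to \mc{M}^\circ$ is a closed embedding;
\item[(b)] every dominant weight of $L$ is the restriction of a dominant weight of $\bG$.
\end{enumerate}
Then every $f \in \CC[\Sigma]^{U_L}$ is the restriction of $F/\Theta^k$ for some $F \in \CC[\mc{M}]^{\bU}$ and $k \geq 0$.
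\end{lemma}

\begin{proof}
We may assume that $f$ is a nonzero weight vector, so its weight is dominant for $L$. By (b), there is an irreducible $\bG$-module $V$ whose highest weight vector $v$ has the same $L$-weight as $f$. The $L$-modules generated by $v$ and by $f$ are irreducible and isomorphic. By complete reducibility, there is an $L$-equivariant linear map $\theta \colon V \to \CC[\Sigma]$ with $\theta(v) = f$.

The function $(w,A) \mapsto \theta(w^{-1}v)(A)$ on $\bG \times \Sigma$ descends to $\bG \times^L \Sigma$. It is $\bU$-invariant, and it equals $f$ when $w = 1$. By (a), the restriction map $\CC[\mc{M}^\circ] \to \CC[\bG \times^L \Sigma]$ is a surjection of rational $\bG$-modules. It therefore splits, and so it is surjective on $\bU$-invariants. Since $\CC[\mc{M}^\circ]^{\bU} = \CC[\mc{M}]^{\bU}[\Theta^{-1}]$, the lemma follows.
\end{proof}

\subsection{A slice for the two-sided action}

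Split the rows of each $A_k$ into groups of sizes $r, n-r$, and the columns into groups of sizes $n-r, r$. Consider the elements of $\mc{M}$ with
\begin{equation}
\label{eq:top}
A_{d+1} = \begin{pmatrix} 0 & H_1 \\ 0 & 0 \end{pmatrix}, \qquad A_d = \begin{pmatrix} K_1 & C \\ H_2 & K_2 \end{pmatrix},
\end{equation}
where $H_1, C \in \Mat_r$ and $H_2 \in \Mat_{n-r}$. For these, $\Theta = \pm \det H_1 \det H_2$. Reading off degrees, we see that $\mc{Y}$ is the set of such elements with $H_1 \in U_r$ and $H_2 \in U_{n-r}$. Let $\Sigma \subset \mc{Y}$ be the subspace on which $H_1, H_2$ are identity matrices and $K_1, K_2$ are zero. Its coordinates are $A_0, \ldots, A_{d-1}$ and $C$.

Embed $L = \GL_r \times \GL_{n-r}$ in $\bG = \GL_n \times \GL_n$ by
\[
(w_1,w_2) \mapsto \bigl(\diag(w_1,w_2), \, \diag(w_2,w_1)\bigr).
\]
Then $L$ preserves $\Sigma$. If we interchange the two groups of columns in $A_0, \ldots, A_{d-1}$, its action becomes the conjugation action on $\Mat_n^d \times \Mat_r$ in Theorem~\ref{thm:structure}(1).

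\begin{prop}
\label{prop:slice}
In the sequence of restriction maps
\[
\CC[\mc{M}]^{U \times U} \longrightarrow \CC[\mc{Y}]^{U \times U} \longrightarrow \CC[\Sigma]^{U_r \times U_{n-r}},
\]
the first map is surjective and the second is an isomorphism.
\end{prop}

\begin{proof}
If $A$ satisfies~\eqref{eq:top} with $H_1$ and $H_2$ invertible, then
\begin{equation}
\label{eq:to slice}
\begin{pmatrix} \Id & -K_1H_2^{-1} \\ 0 & \Id \end{pmatrix} A \begin{pmatrix} H_2^{-1} & -H_2^{-1}K_2H_1^{-1} \\ 0 & H_1^{-1} \end{pmatrix} \in \Sigma.
\end{equation}
For $A \in \mc{Y}$, both outer factors lie in $U$. So the second map is injective, and it remains to show that the composite is surjective. As $\Theta = \pm 1$ on $\Sigma$, it suffices to check the hypotheses of Lemma~\ref{lem:extension}.

For (b), a dominant weight $(\nu_1,\nu_2) \in \ZZ^r \times \ZZ^{n-r}$ of $L$ is the restriction of the pair of weights $(\nu_1 + (k^r), \nu_2)$ and $(0^{n-r},(-k)^r)$. Both are dominant for $\GL_n$ when $k$ is large.

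For (a), let $Z \subset \mc{M}^\circ$ be the closed subset on which $\rank A_{d+1} \leq r$. We always have $\deg \det A \leq dn + \rank A_{d+1}$, so the rank is exactly $r$ on $Z$. Thus $Z$ is open in the smooth irreducible variety $\{\rank A_{d+1} = r\}$. By Zariski's main theorem, it suffices to show that $\bG \times^L \Sigma \to Z$ is bijective.

Any $A \in Z$ can be moved by $\bG$ to the form~\eqref{eq:top}. Then $H_1$ and $H_2$ are invertible because $\Theta \neq 0$, and~\eqref{eq:to slice} gives surjectivity. For injectivity, suppose that $wA = A'w'$ with $A,A' \in \Sigma$. The coefficient of $t^{d+1}$ shows that
\[
w = \begin{pmatrix} w_1 & y \\ 0 & w_2 \end{pmatrix}, \qquad w' = \begin{pmatrix} w_2' & y' \\ 0 & w_1 \end{pmatrix}.
\]
The coefficient of $t^d$ then reads
\[
\begin{pmatrix} y & w_1C \\ w_2 & 0 \end{pmatrix} = \begin{pmatrix} 0 & C'w_1 \\ w_2' & y' \end{pmatrix},
\]
so $(w,w') \in L$.
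\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}(2)]
Combine Theorem~\ref{thm:transfer}, Proposition~\ref{prop:slice}, and Lemma~\ref{lem:flag}.
\end{proof}

\begin{cor}
\label{cor:conjugation}
For any $N \geq 1$, the $\Ad U$-invariant polynomials in $N$ matrices $A_0, \ldots, A_{N-1}$ are spanned by the flag determinants of $\Id, A_0, \ldots, A_{N-1}$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:slice} and Lemma~\ref{lem:flag} with $m$ replaced by $Nn$. Then $\Sigma$ is defined by $A_N = \Id$ and $A_{N+1} = 0$, and $L = \GL_n$ acts by conjugation.
\end{proof}

\section{Invariants of both Weyl group actions}
\label{sec:RR}

\subsection{A normal form for conjugation}
\label{sec:normal form}

Write $m = gm'$ and $n = gn'$, and view each $n \times n$ matrix as an $n' \times n'$ array of $g \times g$ blocks. The \defn{level} of the block $(i,j)$ of $A_k$ is $h = m' - kn' + j - i$. For each $i \in [n']$ and each $h \leq m'+n'-i$, exactly one pair $(k,j)$ with $k \geq 0$ and $j \in [n']$ gives level $h$. We denote this block by $A[i,h]$, and we put $A[i,h] = 0$ for larger $h$. For $X \in \Mat_n$ and $i \in [n']$, let $X[i,h]$ be the block $(i,i+h)$ of $X$, or zero if $i+h \notin [n']$; we say that it has level $h$. In both symbols we read the first argument modulo $n'$. Then
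\begin{equation}
\label{eq:levels}
(XA)[i,h] = \sum_{h_1+h_2=h} X[i,h_1]\,A[i+h_1,h_2], \qquad (AX)[i,h] = \sum_{h_1+h_2=h} A[i,h_1]\,X[i+h_1-m',h_2].
\end{equation}

Let $\mc{L} \subset \mc{M}$ be the subspace on which all blocks of negative level vanish. It is stable under conjugation by the group $P \subset \GL_n$ of block upper triangular matrices. The entry $(a,b)$ of $A[i,h]$ has degree $gh+b-a$, so
\[
\mc{Y} = \{A \in \mc{L} \mid A[i,0] \in U_g \text{ for all } i\}.
\]
In a term of $\det A$ that contributes to $t^m$, the levels of the $n$ factors add up to $nm' - n'm = 0$. Hence $\Theta = \pm\prod_i \det A[i,0]$ on $\mc{L}$. So $\mc{L}^\circ = \mc{L} \cap \mc{M}^\circ$ is the set on which every $A[i,0]$ is invertible.

Define $\mc{T}^\circ \subset \mc{L}^\circ$ by the conditions
\[
A[i,0] = \Id \quad \text{and} \quad A[i,1] = \cdots = A[i,n'-i] = 0 \qquad \text{for } i \in [n'-1],
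\]
and put $\mc{T} = \mc{T}^\circ \cap \mc{Y}$. The blocks that remain free are $A[n',0]$ and the $m'n'$ blocks
\begin{equation}
\label{eq:free blocks}
A[i,h], \qquad i \in [n'], \quad n'-i < h \leq n'-i+m'.
\end{equation}
Thus $\mc{T}^\circ \cong \GL_g \times \Mat_g^{m'n'}$ and $\mc{T} \cong U_g \times \Mat_g^{m'n'}$. In this section, $L$ is the group $\GL_g$, embedded in $\GL_n$ by $w \mapsto \diag(w, \ldots, w)$. It acts on $\mc{T}^\circ$ by conjugating every block.

\begin{lemma}
\label{lem:normal form}
\
\begin{enumerate}
\item There is a morphism $\nu \colon \mc{L}^\circ \to P$ such that $\nu(A)A\nu(A)^{-1} \in \mc{T}^\circ$ and $\nu(\mc{Y}) \subset U$.
\item If $A,A' \in \mc{L}^\circ$ and $X \in \Mat_n$ satisfy $XA - A'X \in \mc{L}$, then $X$ is block upper triangular.
\item If $w \in \GL_n$, and both $A$ and $wAw^{-1}$ lie in $\mc{T}^\circ$, then $w \in L$.
\end{enumerate}
\end{lemma}

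\begin{proof}
Since $\gcd(m',n') = 1$, the sequence
\begin{equation}
\label{eq:order}
m', \; 2m', \; \ldots, \; (n'-1)m'
\end{equation}
runs through the nonzero residues modulo $n'$.

(1) Conjugation by $\diag(v_1, \ldots, v_{n'})$ replaces $A[i,0]$ by $v_iA[i,0]v_{i-m'}^{-1}$. Set $v_{n'} = \Id$, and define $v_i = v_{i-m'}A[i,0]^{-1}$ in the order~\eqref{eq:order}. This achieves the conditions in level $0$.

Now treat $h = 1, \ldots, n'-1$ in turn. Suppose that $X$ has no nonzero blocks of level less than $h$. By~\eqref{eq:levels}, conjugation by $\Id + X$ fixes the blocks of $A$ of level less than $h$, and it adds
\begin{equation}
\label{eq:change}
X[i,h]\,A[i+h,0] - A[i,0]\,X[i-m',h]
\end{equation}
to $A[i,h]$. The unknowns are the $X[i,h]$ with $i \in [n'-h]$. The other $X[i,h]$, including $X[n',h]$, are zero. Since $A[i+h,0]$ is invertible, we can solve for the unknowns one at a time in the order~\eqref{eq:order}, so that~\eqref{eq:change} takes prescribed values for $i \in [n'-h]$. The solution is unique and is a regular function of the data. We prescribe the values $-A[i,h]$, and take the blocks of $X$ of higher level to be zero. Let $\nu(A)$ be the product of all the matrices used. If $A \in \mc{Y}$, they all lie in $U$.

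(2) Suppose that the lowest level $h$ of a nonzero block of $X$ is negative. By~\eqref{eq:levels}, $X[i,h]\,A[i+h,0] = A'[i,0]\,X[i-m',h]$ for all $i$. Since $X[1,h] = 0$ and $m'$ generates $\ZZ/n'\ZZ$, every $X[i,h]$ vanishes. This is a contradiction.

(3) By (2), $w \in P$. Write $w = (\Id + X)v$, where $v = \diag(v_1, \ldots, v_{n'})$ and $X$ is supported in positive levels. The conditions in level $0$ give $v_i = v_{i-m'}$ for $i \in [n'-1]$, so $v \in L$. Replacing $A$ by $vAv^{-1}$, we may assume that $v = \Id$. If $X \neq 0$, let $h$ be its lowest level. Then~\eqref{eq:change} vanishes for $i \in [n'-h]$, and the uniqueness in (1) gives $X[i,h] = 0$ for all $i$. This is again a contradiction.
\end{proof}

\begin{prop}
\label{prop:normal form}
Restriction is an isomorphism $\CC[\mc{Y}]^{\Ad U} \to \CC[\mc{T}]^{U_g}$.
\end{prop}

\begin{proof}
By parts (1) and (3) of Lemma~\ref{lem:normal form}, each $\Ad U$-orbit in $\mc{Y}$ meets $\mc{T}$ in exactly one orbit of $L \cap U = U_g$. So the inverse map sends $f$ to the polynomial $A \mapsto f\bigl(\nu(A)A\nu(A)^{-1}\bigr)$.
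\end{proof}

\begin{ex}
Let $m=3$ and $n=2$. Then $M_2 = E_{12}$ and
\[
M_0 = \begin{pmatrix} \lE{3}{1} & 0 \\ \lE{2}{2} & \lE{3}{2} \end{pmatrix}, \qquad M_1 = \begin{pmatrix} \lE{1}{1} & \lE{2}{1} \\ 1 & \lE{1}{2} \end{pmatrix}.
\]
Here $\mc{T}$ is cut out of $\mc{Y}$ by $(A_1)_{11} = 0$, so we conjugate by $u_1(-\lE{1}{1})$. The six non-constant entries of the result are the polynomials~\eqref{eq:example}.
\end{ex}

\subsection{Generators}

Let $B \subset \GL_g$ be the upper triangular subgroup, and let $\mathfrak{u}$ be the space of strictly upper triangular $g \times g$ matrices. For a weight $\la$, and for $\mathfrak{a} = \mathfrak{u}$ or $\mathfrak{a} = \Mat_g$, put
\[
\Gamma_\la(\mathfrak{a}) = \{\phi \in \CC[\GL_g \times \mathfrak{a}] \mid \phi(wb, b^{-1}yb) = \la(b)\,\phi(w,y) \text{ for all } b \in B\}.
\]
This space is graded by the degree in $y$. It is a module over $\CC[\Mat_g]$ by pullback along $(w,y) \mapsto wyw^{-1}$, and $\GL_g$ acts on it by left translation of $w$. For $\mathfrak{a} = \mathfrak{u}$, it is the space of sections of a line bundle on the cotangent bundle of the flag variety.

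\begin{thm}[{Broer~\cite[Prop.~2.6]{Broer}}]
\label{thm:Broer}
If $\la$ is dominant, then the $\CC[\Mat_g]$-module $\Gamma_\la(\mathfrak{u})$ is generated by its degree zero part.
\end{thm}

\begin{lemma}
\label{lem:nilradical}
Let $V$ be a finite-dimensional rational $\GL_g$-module. The ring $\CC[\mathfrak{u} \times V]^{U_g}$ is generated by the functions $c_i = y_{i,i+1}$, for $i \in [g-1]$, and the restrictions of the elements of $\CC[\Mat_g \times V]^{U_g}$.
\end{lemma}

\begin{proof}
The $c_i$ are invariant weight vectors. Let $f$ be an invariant of weight $\la$; we use induction on its degree.

Suppose first that $\la_i < \la_{i+1}$ for some $i$. The hyperplane $c_i = 0$ in $\mathfrak{u} \times V$ is stable under the subgroup $\SL_2$ attached to $\alpha_i$. The restriction of $f$ to it is killed by the raising operator of this $\SL_2$ and has negative weight, so it is zero. Thus $f/c_i$ is an invariant weight vector of smaller degree.

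Now suppose that $\la$ is dominant. Setting $w = 1$ identifies $(\Gamma_\la(\mathfrak{a}) \otimes \CC[V])^{\GL_g}$ with the part of $\CC[\mathfrak{a} \times V]^{U_g}$ of weight $\la$; the inverse sends $f$ to $(w,y,v) \mapsto f(y,w^{-1}v)$. The restriction map $\Gamma_\la(\Mat_g) \to \Gamma_\la(\mathfrak{u})$ is $\CC[\Mat_g]$-linear and is bijective in degree zero, so it is surjective by Theorem~\ref{thm:Broer}. It remains surjective after tensoring with $\CC[V]$ and taking $\GL_g$-invariants. Hence $f$ is the restriction of an element of $\CC[\Mat_g \times V]^{U_g}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}(3)]
We first check that Lemma~\ref{lem:extension} applies with $\bG = \GL_n$, $L = \GL_g$, and $\Sigma = \mc{T}^\circ$. Hypothesis (b) is clear if $n' = 1$. Otherwise, a dominant weight $\la$ of $L$ is the restriction of $(\la + (k^g), 0^{n-2g}, (-k)^g)$, which is dominant for large $k$.

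For (a), factor the action map as
\[
\GL_n \times^L \mc{T}^\circ \longrightarrow \GL_n \times^P \mc{L}^\circ \longrightarrow \mc{M}^\circ.
\]
By parts (1) and (3) of Lemma~\ref{lem:normal form}, the first map is a bijection of smooth irreducible varieties, hence an isomorphism. The second map is proper, because its source is closed in $\GL_n/P \times \mc{M}^\circ$. It is injective by Lemma~\ref{lem:normal form}(2). Its differential at the class of $(1,A)$ is induced by $(X,A') \mapsto XA - AX + A'$, for $X \in \Mat_n$ and $A' \in \mc{L}$. If this expression vanishes, then $X$ lies in the Lie algebra of $P$, again by Lemma~\ref{lem:normal form}(2). In that case $(X,A')$ is tangent to the $P$-orbit of $(1,A)$, so it represents the zero tangent vector. A proper injective morphism with injective differentials is a closed embedding, so (a) holds.

Identify $\mc{T}$ with $\mathfrak{u} \times V$, where $V = \Mat_g^{m'n'}$ and $A[n',0] = \Id + y$. In the same coordinates, $\mc{T}^\circ$ is an open subset of $\Mat_g \times V$. By Lemma~\ref{lem:extension}, each element of $\CC[\Mat_g \times V]^{U_g}$ agrees on $\mc{T}^\circ$ with some $F/\Theta^k$, where $F \in \CC[\mc{M}]^{\Ad U}$. On $\mc{T}$ we have $\Theta = \pm 1$. So by Lemma~\ref{lem:nilradical}, the ring $\CC[\mc{T}]^{U_g}$ is generated by the $c_i$ and the restrictions of the elements of $\CC[\mc{M}]^{\Ad U}$.

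The entry $(i,i+1)$ is a homomorphism $U_g \to \CC$. Conjugation by an element of $U$ with diagonal blocks $v_j$ replaces $A[j,0]$ by $v_jA[j,0]v_{j-m'}^{-1}$. Hence $\sum_j A[j,0]_{i,i+1}$ is $\Ad U$-invariant on $\mc{Y}$, and it restricts to $c_i$ on $\mc{T}$. Its value at $M(t)$ is the sum of the $\lE{1}{a}$ with $a \equiv i \pmod g$. This sum is $\ell_i$, because $\lE{1}{a}$ is the sum of the $x_k^j$ with $k+j-1 \equiv a \pmod n$. The result now follows from Proposition~\ref{prop:normal form}, Corollary~\ref{cor:conjugation}, and Theorem~\ref{thm:transfer}.
\end{proof}

\section{Polynomiality}
\label{sec:polynomiality}

Recall that a finitely generated positively graded $\CC$-algebra is a polynomial ring if and only if a minimal homogeneous generating set is algebraically independent.

\begin{lemma}
\label{lem:retract}
Let $V = V' \oplus V''$ be a direct sum of representations of a group $H$. If $\CC[V]^H$ is a polynomial ring, then so is $\CC[V']^H$.
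\end{lemma}

\begin{proof}
The graded subalgebra $\CC[V']^H$ is a retract of $\CC[V]^H$. So a minimal homogeneous generating set of the first extends to one of the second.
\end{proof}

\begin{lemma}
\label{lem:not polynomial}
Let $V_k$ be the $\SL_2$-module of binary forms of degree $k$. None of the following is a polynomial ring:
\[
\CC[V_1 \oplus V_2]^{U_2}, \qquad \CC[V_2 \oplus V_2]^{U_2}, \qquad \CC[\Mat_k]^{\Ad U_k} \quad (k \geq 3).
\]
\end{lemma}

\begin{proof}
The first two are classical algebras of covariants~\cite{GY}. The first has dimension $4$ and five minimal generators: the two forms, their Jacobian, the discriminant, and the resultant. The second has dimension $5$ and six minimal generators: the two forms, their Jacobian, and three quadratic invariants.

The third ring has dimension at most $\binom{k+1}{2}$, since restriction to lower triangular matrices is injective by Proposition~\ref{prop:restriction}. It is graded by the dominant weights $\la$ in the root lattice. Its part of weight zero is $\CC[\Mat_k]^{\GL_k}$, a polynomial ring in $k$ variables. By Kostant's theorem~\cite{Ko63}, the part of weight $\la$ is a free module over this ring, whose rank is the multiplicity of the zero weight in the irreducible representation of highest weight $\la$.

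No fundamental weight $\omega_i$ lies in the root lattice. So none of the three distinct weights
\[
\omega_1 + \omega_{k-1}, \qquad 2\omega_1 + \omega_{k-2}, \qquad \omega_2 + 2\omega_{k-1}
\]
is a sum of two nonzero dominant elements of the root lattice. The number of minimal generators of each of these weights is therefore the corresponding rank. The first two ranks count standard tableaux of shapes $(2,1^{k-2})$ and $(3,1^{k-3})$, and the third equals the second by duality. So the number of minimal generators is at least
\[
k + (k-1) + 2\binom{k-1}{2} = k^2 - k + 1,
\]
which exceeds $\binom{k+1}{2}$ when $k \geq 3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The two isomorphisms follow from Theorem~\ref{thm:transfer} and Propositions~\ref{prop:slice} and~\ref{prop:normal form}. The rings are factorial because factors of invariants in $\CC[\mc{Y}]$ are invariant. By the theorem of Had\v{z}iev and Grosshans~\cite[Thm.~9.4]{Gr}, the invariants of a maximal unipotent subgroup on a representation of a reductive group are finitely generated. This applies to $\CC[\mc{M}]^{U \times U}$ and $\CC[\mc{M}]^{\Ad U}$, so finite generation follows from Theorem~\ref{thm:rings}.

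Below we use that $\CC[\Mat_2]^{\Ad U_2}$ is the polynomial ring in the trace, the determinant, and the bottom left entry. By Lemmas~\ref{lem:retract} and~\ref{lem:not polynomial}, a ring of invariants is not polynomial if the representation has one of the three summands in Lemma~\ref{lem:not polynomial}.

(1) If $m=1$, or $n=1$, or $n=2$ and $m$ is odd, then the group acts trivially. If $m = 2 \leq n$, the ring is $\CC[\Mat_2]^{\Ad U_2}$. Suppose that we are in none of these cases, so $m \geq 3$. If $d = 0$, the ring is $\CC[\Mat_m]^{\Ad U_m}$. If $d \geq 1$ and $k = \max(r,n-r) \geq 3$, there is a summand $\Mat_k$. The remaining cases are:
\begin{itemize}
\item $n=2$, $r=0$, $d \geq 2$, with a summand $V_2 \oplus V_2$;
\item $n=3$, $r \in \{1,2\}$, $d \geq 1$, with a summand $V_1 \oplus V_2$;
\item $n=4$, $r=2$, $d \geq 1$, with a summand $V_2 \oplus V_2$ on which only the factor $U_r$ acts.
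\end{itemize}

(2) The ring is $\CC[\mathfrak{u} \oplus \Mat_g^{m'n'}]^{U_g}$. If $g = 1$, the group is trivial. If $m=n=2$, the ring is obtained from $\CC[\Mat_2]^{\Ad U_2}$ by adjoining one variable. If $g = 2$ and $m'n' \geq 2$, there is a summand $V_2 \oplus V_2$. If $g \geq 3$, there is a summand $\Mat_g$.

(3) Grade $\CC[\mc{Y}]$ by the degrees of the positions. This grading comes from the $\CC^*$-action
\[
A(t) \mapsto z^m D^{-1}A(z^{-n}t)D, \qquad D = \diag(z, z^2, \ldots, z^n),
\]
which normalizes $\Ad U$. So $\CC[\mc{Y}]^{\Ad U}$ is a graded subring, and its isomorphisms with $\Pol_{R\ov{R}}$ and with $\CC[\mc{T}]^{U_g}$ preserve degrees. When $g=1$, the last ring is the polynomial ring in the coordinates~\eqref{eq:free blocks}, and $A[i,h]$ has degree $h$. These degrees are the numbers $a+b-1$ with $a \in [m]$ and $b = n+1-i \in [n]$.
\end{proof}

\begin{thebibliography}{BFPS25}

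\bibitem[BK00]{BK00} A.~Berenstein and D.~Kazhdan, \emph{Geometric and unipotent crystals}, Geom. Funct. Anal., Special Volume (2000), Part I, 188--236.

\bibitem[BK07]{BK07} A.~Berenstein and D.~Kazhdan, \emph{Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases}, Contemp. Math. \textbf{433} (2007), 13--88.

\bibitem[Bro93]{Broer} B.~Broer, \emph{Line bundles on the cotangent bundle of the flag variety}, Invent. Math. \textbf{113} (1993), 1--20.

\bibitem[BFPS25]{I} B.~Brubaker, G.~Frieden, P.~Pylyavskyy, and T.~Scrimshaw, \emph{Crystal invariant theory I: geometric RSK}, Math. Z. \textbf{310} (2025), Paper No.~5. Statement numbers refer to arXiv:2112.00524.

\bibitem[BFPS22]{II} B.~Brubaker, G.~Frieden, P.~Pylyavskyy, and T.~Scrimshaw, \emph{Crystal invariant theory II: pseudo-energies}, arXiv:2205.12681.

\bibitem[DW00]{DW} H.~Derksen and J.~Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. \textbf{13} (2000), 467--479.

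\bibitem[DZ01]{DZ} M.~Domokos and A.~N. Zubkov, \emph{Semi-invariants of quivers as determinants}, Transform. Groups \textbf{6} (2001), 9--24.

\bibitem[DS85]{DS} V.~G. Drinfeld and V.~V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem[GY03]{GY} J.~H. Grace and A.~Young, \emph{The algebra of invariants}, Cambridge University Press, 1903.

\bibitem[Gro97]{Gr} F.~D. Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. \textbf{1673}, Springer, 1997.

\bibitem[Kos63]{Ko63} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[Kos78]{Ko78} B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[LP11]{LP11} T.~Lam and P.~Pylyavskyy, \emph{Affine geometric crystals in unipotent loop groups}, Represent. Theory \textbf{15} (2011), 719--728.

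\bibitem[LP12]{LP12} T.~Lam and P.~Pylyavskyy, \emph{Total positivity in loop groups, I: whirls and curls}, Adv. Math. \textbf{230} (2012), 1222--1271.

\bibitem[LP13]{LP13} T.~Lam and P.~Pylyavskyy, \emph{Crystals and total positivity on orientable surfaces}, Selecta Math. \textbf{19} (2013), 173--235.

\bibitem[Pop16]{Popov} V.~L. Popov, \emph{Birational splitting and algebraic group actions}, Eur. J. Math. \textbf{2} (2016), 283--290; arXiv:1502.02167.

\bibitem[Ros56]{Ro} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem[SV01]{SV} A.~Schofield and M.~Van den Bergh, \emph{Semi-invariants of quivers for arbitrary dimension vectors}, Indag. Math. \textbf{12} (2001), 125--138.

\end{thebibliography}

\end{document}
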